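# Exact Wasserstein asymptotics for occupation measures of diffusions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mariani and Trevisan bounded from above the expected transport cost between the occupation measure of Brownian motion on the flat torus and the uniform measure. Their bound involves a constant defined by Brownian interlacements, and they conjectured that it is sharp. We prove this for their whole range of exponents, almost surely and in every $L^q$. We also obtain the exact limit for possibly non-reversible diffusions on compact manifolds, and for Langevin diffusions on $\mathbb R^d$, including the Ornstein–Uhlenbeck process. The main step shows that the cost per unit volume in a large cube converges to the optimal stationary cost. As a by-product, the upper and lower constants for i.i.d. samples coincide for all $p\ge1$ and $d\ge3$, which was previously known for $p=2$.

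## 1. Introduction and results

For $p>0$ and measures $\mu,\nu$ of equal finite mass, let
$$\mathcal C(\mu,\nu)=\inf_\pi\int \operatorname{dist}(x,y)^p\,d\pi(x,y),$$
where $\pi$ ranges over couplings. For a measure $\xi$ on $\mathbb R^d$ and $Q_L=[0,L]^d$, put
$$N_L(\xi)=\mathcal C\big(\xi|_{Q_L},\,L^{-d}\xi(Q_L)\,\mathrm{Leb}|_{Q_L}\big).$$
Let $\mathcal I_u$ be the occupation measure of Brownian interlacements [Sz], with mean $u\,\mathrm{Leb}$. For a process $X$, write $\mu_T=T^{-1}\int_0^T\delta_{X_t}\,dt$. We consider the range
$$d\ge3,\qquad \min(p,1)<(d-2)/2. \tag{1}$$
This means $p<1/2$ if $d=3$, $p<1$ if $d=4$, and any $p>0$ if $d\ge5$.

### Previous results

Under (1), Mariani and Trevisan [MT] proved that
$$\mathsf c(d,p)=\lim_{L\to\infty}L^{-d}\,\mathbb E N_L(\mathcal I_1)$$
exists in $(0,\infty)$. For stationary Brownian motion on the flat torus they showed
$$\limsup_{T\to\infty}T^{p/(d-2)}\,\mathbb E\,\mathcal C(\mu_T,\mathrm{Leb})\le \mathsf c(d,p).$$
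They also proved concentration about the mean, for $p<(d-2)/3$ if $d\le4$ and for $p<(d-2)(d+p)/(3d+p)$ if $d\ge5$. They asked:

1. whether the limit exists and equals $\mathsf c(d,p)$;
2. whether the upper bound extends, with an integral factor, to weighted manifolds and to the Ornstein–Uhlenbeck process;
3. whether concentration holds for every $p$.

For $p\ge1$, the order of the cost is known on tori [HMT] and on compact manifolds [WWZ]. Exact constants are known for $p=2$ and $d\le4$ [WZ, TWZ], which lies outside (1). Bounds on the rate for non-compact spaces appear in [W, SWWZ].

The main obstacle is a boundary effect. Upper bounds use the cube constant $\lim L^{-d}\mathbb EN_L$. Lower bounds use a boundary constant, for which $\partial Q_L$ acts as a reservoir of mass [BB, DSS]. Huesmann, Goldman and Trevisan [HGT] proved that the two agree for $p=2$, both for Poisson points and for interlacements. They left the lower bound on the torus as a conjecture. Huesmann and Wachtel [HW] identified the boundary constant with the optimal stationary cost for all $p\ge1$. They state that equality with the cube constant for general $p$ remains open. For i.i.d. bipartite matching, concentration for all $p\ge2$ was recently proved in [GKT].

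### New results

We treat two settings. In both, $m=\rho\,\mathrm{vol}$ is the invariant probability measure of $X$.

**(A)** $M$ is a compact connected $d$-dimensional Riemannian manifold, possibly with smooth boundary. The generator is $\mathcal L=\frac12\Delta+b$, where $b$ is any smooth vector field, with normal reflection at the boundary.

**(B)** $M=\mathbb R^d$, $dX_t=dB_t-\frac12\nabla V(X_t)\,dt$ and $\rho=e^{-V}$. Here $V$ is smooth, has bounded Hessian, and differs by a bounded function from a smooth uniformly convex function.

**Theorem 1.** *Assume (1) and either (A) or (B). For every initial law, almost surely,*
$$\lim_{T\to\infty}T^{p/(d-2)}\,\mathcal C(\mu_T,m)=\Theta:=\mathsf c(d,p)\int_M\rho^{\,1-p/(d-2)}\,d\mathrm{vol}.$$
*Suppose that $\Theta<\infty$ and that $X$ starts from $m$ or from a point. Then the convergence holds in $L^q$ for every $q<\infty$, and for all $\delta,n>0$,*
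$$\mathbb P\big(|T^{p/(d-2)}\mathcal C(\mu_T,m)-\Theta|>\delta\big)=O(T^{-n}).$$

In (A), $\Theta$ is always finite. In (B), it is finite exactly when $p<d-2$. For the Ornstein–Uhlenbeck process with standard Gaussian $m$ and $s=p/(d-2)<1$,
$$\Theta=\mathsf c(d,p)\,(2\pi)^{ds/2}(1-s)^{-d/2}.$$
This answers the three questions above, with an equality in the second.

The key input concerns general random measures. Let $\mathcal M$ be the space of Radon measures on $\mathbb R^d$ with the vague topology, and let $\tau_z\omega(A)=\omega(A+z)$. The Palm law $\mathbb P^0$ of a stationary random measure $\xi$ of intensity $a\in(0,\infty)$ is characterized by
$$\mathbb E\int H(x,\tau_x\xi)\,\xi(dx)=a\int \mathbb E^0H(x,\cdot)\,dx\qquad(H\ge0). \tag{2}$$
Call a random vector $Z$, defined jointly with $\xi$, *admissible* if $\tau_Z\xi$ has law $\mathbb P^0$. For a norm $\|z\|=|Sz|$ with $S$ invertible, set
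$$\kappa(\xi,\|\cdot\|)=\inf\{\mathbb E\|Z\|^p: Z\text{ admissible}\}.$$
This is the stationary transport cost of Huesmann and Sturm [HS], written in the shift-coupling language of Last and Thorisson [LT]. It is unchanged if $\xi$ is multiplied by a positive constant, or if $\xi$ and the norm undergo the same linear change of variables.

Below, $\|\cdot\|_q$ denotes the $L^q$ norm of a random variable, with $1\le q<\infty$.

**Theorem 2.** *Let $p>0$. Let $\xi$ be stationary and ergodic, of intensity $1$, with law invariant under $x\mapsto-x$. Suppose that, for some $\beta>\min(p,1)$ and all $q,r\ge1$,*
$$\Big\|\xi(f)-\int f\,dx\Big\|_q\le C_q\,r^{d-\beta} \tag{3}$$
*for every Borel $f$ with $|f|\le1$ that vanishes outside a ball of radius $r$. Then, for the cost $\|x-y\|^p$,*
$$\lim_{L\to\infty}L^{-d}\,\mathbb EN_L(\xi)=\kappa(\xi,\|\cdot\|).$$
*Moreover, $\sup_{L>0}L^{-d}\mathbb EN_L(\xi)$ is bounded in terms of $d,p,\beta,(C_q)$ and $|S|$.*

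**Corollary 3.** *For all $d\ge3$ and $p\ge1$, the cube constant $\overline c(p,d)$ and the boundary constant $\underline c(p,d)$ for transport from a Poisson process to Lebesgue measure are equal. In particular, let $X_1,X_2,\dots$ be i.i.d. with a Hölder density $f$, bounded above and away from zero on a bounded connected $C^2$ or convex domain. Then*
$$n^{p/d}\,\mathbb E\,\mathcal C\Big(\frac1n\sum_{i\le n}\delta_{X_i},f\,dx\Big)\longrightarrow\overline c(p,d)\int f^{1-p/d}.$$

Section 7 shows that the range (1) is optimal. It also corrects the rates conjectured in [MT] for $d=3$ and $1/2\le p<1$.

## 2. Transport estimates

Put $\bar p=\max(p,1)$. The cost $\mathcal C$ is subadditive in the pair of measures, and $\mathcal C^{1/\bar p}$ satisfies the triangle inequality. We use duality, stability and measurable selection of optimal plans as in [V]. Leaving common mass in place gives, for any point $o$,
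$$\mathcal C(\mu,\nu)\le C\int\operatorname{dist}(o,x)^p\,d|\mu-\nu|(x). \tag{4}$$
We write $\|\mu-\nu\|_{TV}$ for the total mass of $|\mu-\nu|$.

We also use an inequality of Ledoux [L]. Let $p\ge1$, with conjugate exponent $p'$. Let $\nu,\lambda$ be absolutely continuous measures of equal mass on $M$ or on a cube, where $\lambda$ has positive density. Then
$$\mathcal C(\nu,\lambda)^{1/p}\le p\,\mathcal N,\qquad \mathcal N=\sup\Big\{\int\varphi\,d(\nu-\lambda):\|\nabla\varphi\|_{L^{p'}(\lambda)}\le1\Big\}, \tag{5}$$
with the supremum over bounded Lipschitz functions.

For $p=1$ this is duality. For $p>1$, set
$$\varphi_t(x)=\inf_y\Big\{\varphi(y)+\frac{\operatorname{dist}(x,y)^p}{pt^{p-1}}\Big\},\qquad \lambda_t=\nu+t^p(\lambda-\nu)\ge t^p\lambda .$$
Then $\partial_t\varphi_t\le-|\nabla\varphi_t|^{p'}/p'$ almost everywhere. With $g=\|\nabla\varphi_t\|_{L^{p'}(\lambda)}$, Young's inequality gives
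$$\frac d{dt}\int\varphi_t\,d\lambda_t\le-t^pg^{p'}/p'+pt^{p-1}\mathcal Ng\le(p\mathcal N)^p/p.$$
Integration over $[0,1]$ and duality prove (5).

**Charts and cells.** We divide $M$ into diffeomorphic images $M_k$ of $[0,1]^d$ with disjoint interiors. In (B), take the unit lattice cubes. In (A), take a finite smooth triangulation and divide each simplex according to its largest barycentric coordinate $x_i$. The map $(x_j/x_i)_{j\ne i}$ identifies each resulting piece with a cube. In Sections 2 and 3 we also allow $M=[0,1]^d$ with a constant metric and $m=\mathrm{Leb}$.

In these coordinates, write $m=a(y)\,dy$, and write the Riemannian norm as $|z|_y=|S_yz|$ with $S_y$ positive definite. The matrices $S_y^{\pm1}$ are uniformly bounded. Let $\Lambda_k=\sup_{M_k}a/\inf_{M_k}a$.

The *cells of generation $j\ge0$* are the dyadic coordinate cubes of side $r_j=2^{-j}$. Assign their boundaries so that they form nested Borel partitions $\mathcal Q_j$. For a finite measure $\nu$, define
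$$A_j\nu=\sum_{Q\in\mathcal Q_j}\frac{\nu(Q)}{m(Q)}\,m|_Q,\qquad U_j(\nu)=\sum_{Q\in\mathcal Q_j}\mathcal C\big(\nu|_Q,(A_j\nu)|_Q\big),\qquad \Gamma_j(\nu)=U_j(A_{j+1}\nu).$$
Subadditivity, the triangle inequality in each cell, and Minkowski's inequality give, for $i\le j$,
$$U_i^{1/\bar p}\le U_j^{1/\bar p}+\sum_{n=i}^{j-1}\Gamma_n^{1/\bar p},\qquad \mathcal C(A_j\nu,A_0\nu)^{1/\bar p}\le\sum_{n<j}\Gamma_n^{1/\bar p}. \tag{6}$$
For a probability measure $\nu$, let $D_\ell(\nu)$ be the optimal cost between $\nu$ and $m$ for the truncated cost function $\min(\operatorname{dist},\ell)^p$.

**Lemma 4.**

*(a) Let $Q\in\mathcal Q_j$ lie in $M_k$. Let $\delta_Q$ be the maximum of $|\nu(Q')/m(Q')-1|$ over the children $Q'$ of $Q$. The contribution of $Q$ to $\Gamma_j(\nu)$ is at most*
$$Cr_j^p\min\{\nu(Q),\ \Lambda_k^p\,m(Q)\,\delta_Q^{\bar p}\}.$$

*(b) The functionals $U_j$ and $D_\ell$ are Lipschitz in total variation, with constants $Cr_j^p$ and $\ell^p$ respectively.*

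*Proof.* (a) The first bound is immediate. If $p\le1$ or $\delta_Q\ge1/2$, the second follows from (4). Otherwise, the densities of $A_{j+1}\nu$ and $A_j\nu$ with respect to $m$ differ by at most $2\delta_Q$ on $Q$, and the latter is at least $1/2$. Apply (5) and the Poincaré inequality in the coordinate cube. The cost is at most
$$Cr_j^p(\inf_Q a)^{1-p}\int_Q(\delta_Qa)^p\,dy\le Cr_j^p\Lambda_k^{p-1}m(Q)\delta_Q^p.$$

(b) By duality, the contribution of $Q$ to $U_j(\nu)$ is $\sup_\psi\int_Q\psi^c\,d\nu$. Here $\psi^c(x)=\inf_{y\in Q}\{\operatorname{dist}(x,y)^p-\psi(y)\}$, and $\psi$ has $m$-mean zero on $Q$ and oscillation at most $\operatorname{diam}(Q)^p$. Thus $|\psi^c|\le Cr_j^p$, which proves the claim for $U_j$. For $D_\ell$, glue an optimal plan for $\nu$ to a maximal coupling of $\nu$ and $\nu'$. ∎

## 3. A general lower bound

For a measure $\nu$ on $M$ and an open coordinate cube $O=\operatorname{int}M_k$, define the *blow-up at $y$ at scale $\varepsilon$* to be the measure
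$$A\longmapsto\varepsilon^{-d}\,\nu\big(O\cap(y+\varepsilon A)\big).$$
The following compactness argument is in the spirit of [HS, HW].

**Lemma 5.** *Let $\nu_n$ be random probability measures on $M$. Let $\varepsilon_n\to0$ and $\ell_n/\varepsilon_n\to\infty$. Suppose that, for each $y$ in each open coordinate cube, the blow-up $\xi_n^y$ of $\nu_n$ at scale $\varepsilon_n$ converges in law to a stationary measure $\xi^y$ of intensity $a(y)$. Suppose also that $y\mapsto\kappa(\xi^y,|\cdot|_y)$ is measurable. Then*
$$\liminf_n\varepsilon_n^{-p}\,\mathbb ED_{\ell_n}(\nu_n)\ge\int\kappa(\xi^y,|\cdot|_y)\,dm(y).$$

*Proof.* Assume that the left side is finite, and pass to a subsequence attaining it. Given $\nu_n$, sample $(X_n,Y_n)$ from an optimal plan between $\nu_n$ and $m$. Then $Y_n$ has law $m$ and is independent of $\nu_n$. Also, $\operatorname{dist}(X_n,Y_n)/\varepsilon_n$ is tight.

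Fix $O$ and condition on $Y_n\in O$. With probability tending to one, $X_n\in O$. On this event put $Z_n=(X_n-Y_n)/\varepsilon_n$, and otherwise put $Z_n=0$. The variables $Z_n$ are tight, and
$$\operatorname{dist}(X_n,Y_n)/\varepsilon_n-|Z_n|_{Y_n}\to0\quad\text{in probability}.$$
Along a further subsequence, $(Y_n,\xi_n^{Y_n},Z_n)$ converges in law to some $(Y,\xi,Z)$. Given $Y=y$, the measure $\xi$ has the law of $\xi^y$. Since $\xi_n^{X_n}=\tau_{Z_n}\xi_n^{Y_n}$ when $X_n\in O$, the pair $(X_n,\xi_n^{X_n})$ converges in law to $(Y,\tau_Z\xi)$.

Let $F\ge0$ be bounded and continuous on $O\times\mathcal M$, and vanish when its first argument lies outside a compact subset of $O$. Take $0\le f\in C_c(\mathbb R^d)$ with $\int f=1$. Without the conditioning, Fubini's theorem gives
$$\mathbb EF(X_n,\xi_n^{X_n})=\mathbb E\int F(x,\xi_n^x)\,\nu_n(dx)=\int dy\ \mathbb E\int f(z)F(y+\varepsilon_nz,\tau_z\xi_n^y)\,\xi_n^y(dz).$$
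The event $Y_n\notin O$ contributes $o(1)$ to the left side. Fatou's lemma and (2) therefore yield
$$m(O)\,\mathbb EF(Y,\tau_Z\xi)\ge\int_O\mathbb E^0_yF(y,\cdot)\,dm(y),$$
where $\mathbb P_y^0$ is the Palm law of $\xi^y$.

So the law of $(Y,\tau_Z\xi)$ dominates the probability measure $m(dy)\mathbb P^0_y(d\omega)/m(O)$, and hence equals it. For almost every $y$, the vector $Z$ is thus admissible conditionally on $Y=y$. Lower semicontinuity gives
$$\liminf_n\varepsilon_n^{-p}\,\mathbb E\big[\min(\operatorname{dist}(X_n,Y_n),\ell_n)^p;\,Y_n\in O\big]\ge m(O)\,\mathbb E|Z|_Y^p\ge\int_O\kappa(\xi^y,|\cdot|_y)\,dm.$$
Sum over finitely many charts, taking successive subsequences, and then exhaust $M$. ∎

## 4. Proof of Theorem 2 and Corollary 3

Write $Q=Q_L$, $\theta=\xi(Q)/L^d$ and $N_L=N_L(\xi)$. By (3), for every $\delta>0$ the probability $\mathbb P(|\theta-1|>\delta)$ decays faster than any power of $L$. Always $N_L\le C\theta L^{d+p}$.

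### Step 1. The uniform bound and the lower bound

The uniform bound is immediate for $L\le1$. For $L>1$, let $\nu(A)=L^{-d}\xi(LA)$ on $[0,1]^d$, so that $N_L=L^{d+p}U_0(\nu)$. Choose $j$ with $Lr_j\in[1,2)$. Then $\mathbb EU_j(\nu)\le CL^{-p}$. By Lemma 4(a) and (3),
$$\mathbb E\Gamma_n(\nu)\le CL^{-p}(Lr_n)^{p-\beta\bar p}\qquad(n<j).$$
Since $\beta\bar p>p$, (6) gives the uniform bound.

Next apply Lemma 5 with $\varepsilon=1/L$ to $\nu/\theta$, taken to be $\mathrm{Leb}$ if $\theta=0$. Its blow-ups converge in law to $\xi$, by stationarity and because $\theta\to1$ in probability. Its cost multiplied by $L^p$ is at most $CL^p$, and equals $N_L/(\theta L^d)$ when $\theta>0$. Discarding the event $\theta<1-\delta$ and letting $\delta\to0$, we get
$$\liminf_L L^{-d}\mathbb EN_L\ge\kappa.$$
In particular $\kappa<\infty$. It remains to prove
$$\limsup_L L^{-d}\,\mathbb EN_L\le\mathbb E\|Z\|^p \tag{7}$$
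for every admissible $Z\in L^p$.

### Step 2. A symmetric stationary plan

Replace $(\xi,Z)$ by its reflection through the origin with probability $1/2$. This preserves admissibility and the cost. So we may assume that $Z$ and $-Z$ have the same law.

Let $k(\omega,dz)$ be the conditional law of $Z$ given $\xi=\omega$. Define a random measure $\pi$ by
$$\int F(x,y)\,d\pi=\int dy\int k(\tau_y\xi,dz)\,F(y+z,y).$$
Its second marginal is Lebesgue measure, and $\mathbb E\int F\,d\pi=\int\mathbb EF(y+Z,y)\,dy$.

Its first marginal is almost surely $\xi$. Indeed, $\pi$ is a function of $\xi$, and for $G,f\ge0$, stationarity, admissibility and (2) give
$$\mathbb E\Big[G(\xi)\int f(x)\,d\pi\Big]=\int\mathbb E[G(\tau_{-y}\xi)f(y+Z)]\,dy=\int f(x)\,\mathbb EG(\tau_{-x}\tau_Z\xi)\,dx=\mathbb E[G(\xi)\xi(f)].$$

For $K\in[1,\infty]$, let $\pi'$ be the restriction of $\pi$ to $\{x,y\in Q,\ |x-y|\le K\}$, with marginals $\pi'_1,\pi'_2$. Its expected cost is at most $L^d\mathbb E\|Z\|^p$. The unmatched measures are
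$$\alpha=\xi|_Q-\pi_1',\qquad\lambda=\mathrm{Leb}|_Q-\pi_2'.$$
They are nonnegative, $\lambda$ has density at most $1$, and $\mathbb E\alpha(Q)=\mathbb E\lambda(Q)$.

### Step 3. The case $p<1$

Take $K=\infty$. Then $\mathbb E\lambda(Q)\le CL^d\,\mathbb E\min(1,|Z|/L)$. Use $\pi'$ to transport $\xi|_Q$ to $\mathrm{Leb}|_Q-\lambda+\alpha$, and then apply (4). This gives
$$L^{-d}\mathbb EN_L\le\mathbb E\|Z\|^p+C\,\mathbb E\big[L^p\min(1,|Z|/L)\big].$$
The last integrand is at most $|Z|^p$ and tends to zero. This proves (7).

### Step 4. The case $p\ge1$

We smooth the unmatched mass at the same scale $K$ at which the plan was truncated. With this choice, both the smoothing cost and the averaged flux are small.

Fix $1\le K\le L$. Let $\eta$ be a smooth radial probability density supported in the unit ball, and put $\eta_r=r^{-d}\eta(\cdot/r)$. Let $\Phi:\mathbb R^d\to Q$ be the $1$-Lipschitz map that folds space onto $Q$ by reflections in the faces. Put
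$$\nu=\pi_2'+\Phi_\#(\eta_K*\alpha).$$
This measure is absolutely continuous and has mass $\theta L^d$. We have
$$\mathbb E\,\mathcal C(\xi|_Q,\nu)\le L^d\,\mathbb E\|Z\|^p+CK^p\,\mathbb E\lambda(Q),\qquad \mathbb E\lambda(Q)\le L^d\big(\mathbb P(|Z|>K)+CK/L\big). \tag{8}$$

On the event $\theta\ge1/2$, inequality (5) gives
$$\mathcal C(\nu,\theta\,\mathrm{Leb}|_Q)^{1/p}\le C\sup_\varphi\int\varphi\,d\nu,$$
where $\int_Q\varphi=0$ and $\|\nabla\varphi\|_{L^{p'}(Q)}\le1$. Extend such a $\varphi$ to $\mathbb R^d$ as $\varphi\circ\Phi$. On $Q^*=[-2L,3L]^d$ we have
$$\|\nabla\varphi\|_{L^{p'}(Q^*)}\le C,\qquad\|\varphi\|_{L^{p'}(Q^*)}\le CL.$$
Write $\varphi_r=\eta_r*\varphi$ and $\varsigma=(\xi-\mathrm{Leb})|_Q$. Then $\int\varphi\,d\nu=\int\varphi_K\,d\alpha-\int\varphi\,d\lambda$ and $\alpha-\lambda=\varsigma-(\pi'_1-\pi_2')$. Hence
$$\int\varphi\,d\nu=\int(\varphi_K-\varphi)\,d\lambda+\int\varphi_K\,d\varsigma-\int\big(\varphi_K(x)-\varphi_K(y)\big)\,d\pi'.$$
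Let $R_1,R_2,R_3$ be the suprema over $\varphi$ of the absolute values of these three terms.

*The unmatched mass.* We have $\|\varphi_K-\varphi\|_{L^{p'}(Q)}\le CK$, and the density of $\lambda$ is at most $1$. Therefore
$$R_1^p\le CK^p\lambda(Q). \tag{9}$$

*The fluctuations.* The vector field $\psi(x)=\int_1^2x\,\eta_t(x)\,dt/t$ is smooth, is supported in the ball of radius $2$, and satisfies $\operatorname{div}\psi=\eta_1-\eta_2$. Put $\psi_r=r^{-d}\psi(\cdot/r)$. For $1\le r\le L$,
$$\int(\varphi_r-\varphi_{2r})\,d\varsigma=\int_{Q^*}\nabla\varphi(w)\cdot\Big[r\int\psi_r(x-w)\,\varsigma(dx)\Big]dw.$$
By (3), the bracket has $L^p(\mathbb P)$ norm at most $Cr^{1-\beta}$ for each $w$. By Hölder's inequality in $w$, the supremum over $\varphi$ has $L^p(\mathbb P)$ norm at most $CL^{d/p}r^{1-\beta}$.

For $r\in[L,2L)$, the same bound holds for
$$\int\varphi_r\,d\varsigma=\int_{Q^*}\varphi\,(\eta_r*\varsigma)\,dw,$$
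because $\|\varphi\|_{L^{p'}(Q^*)}\le CL$. Now telescope over $r=K,2K,4K,\dots$. Since $\beta>1$,
$$\|R_2\|_p\le CL^{d/p}K^{1-\beta}. \tag{10}$$

*The flux.* The third integral equals $\int_{Q^*}\nabla\varphi\cdot J'\,dw$, where
$$J'(w)=\int(x-y)\int_0^1\eta_K\big(y+t(x-y)-w\big)\,dt\,d\pi'(x,y).$$
Define $J_K$ by the same formula, with $\pi'$ replaced by $\pi|_{\{|x-y|\le K\}}$. The field $J_K$ is stationary.

Only points $x,y\in B(w,2K)$ contribute to these integrals. So $J'(w)=J_K(w)$ whenever $B(w,2K)\subset Q$. Also, $J'(w)=0$ when $\operatorname{dist}(w,Q)>K$. Finally $|J'|\le CK$, because $\pi_2'\le\mathrm{Leb}$. It follows that
$$L^{-d}\,\mathbb ER_3^p\le C\,\mathbb E|J_K(0)|^p+CK^{p+1}/L. \tag{11}$$

We claim that $J_K(0)\to0$ in $L^p$ as $K\to\infty$. Fix $K_0\le K$. Pairs with $K_0<|x-y|\le K$ contribute at most
$$CK^{-d}\int_{B(0,2K)}dy\int|z|\,1_{\{|z|>K_0\}}\,k(\tau_y\xi,dz).$$
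By Jensen's inequality, the $L^p$ norm of this quantity is at most $C\|Z1_{\{|Z|>K_0\}}\|_p$, uniformly in $K$.

Since $|\nabla\eta_K|\le CK^{-d-1}$, the remaining pairs contribute
$$\int\eta_K(y)\,\bar z(\tau_y\xi)\,dy+O(K_0^2/K),\qquad\text{where }\ \bar z(\omega)=\int_{|z|\le K_0}z\,k(\omega,dz).$$
The function $\bar z$ is bounded, and it has mean zero by symmetry. The mean ergodic theorem shows that this contribution tends to zero in $L^p$. Letting $K_0\to\infty$ proves the claim.

The event $\theta<1/2$ contributes $o(1)$ to $\mathbb EN_L$. The triangle inequality and (8)–(11) therefore give
$$\limsup_L\big(L^{-d}\mathbb EN_L\big)^{1/p}\le(\mathbb E\|Z\|^p)^{1/p}+C\Big(K\,\mathbb P(|Z|>K)^{1/p}+K^{1-\beta}+\|J_K(0)\|_p\Big).$$
All three errors vanish as $K\to\infty$, the first because $Z\in L^p$. This proves (7) and Theorem 2. ∎

### Proof of Corollary 3

The unit Poisson process $\xi$ is ergodic and symmetric. The cumulants of $\xi(f)$ are $\int f^n$, so (3) holds with $\beta=d/2>1$. Theorem 2 gives $\overline c=\kappa$.

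By [HW, Theorem 1.2], $\underline c$ is the infimum of the cost per unit volume over equivariant couplings $\Pi$ of $\xi$ and $\mathrm{Leb}$. Given such a coupling, define the law of a pair $(\xi',Z)$ by
$$\mathbb EF(\xi',Z)=\mathbb E\int1_{Q_1}(y)\,F(\tau_y\xi,x-y)\,d\Pi(x,y).$$
Then $\xi'$ has the law of $\xi$. The mass transport principle allows us to replace $1_{Q_1}(y)$ by $1_{Q_1}(x)$. This shows that $Z$ is admissible and that $\mathbb E|Z|^p$ is the cost of $\Pi$. Hence $\overline c=\kappa\le\underline c\le\overline c$.

By [HGT, Theorem 1.1], the lower and upper limits in the corollary lie between $\underline c\int f^{1-p/d}$ and $\overline c\int f^{1-p/d}$. The conclusion follows. ∎

## 5. Estimates for the diffusion

From now on, $\varepsilon=T^{-1/(d-2)}$. We write $|x|$ for the distance from a fixed point of $M$. Constants may depend on the diffusion, its starting point, $p$ and $q$. We use the following standard facts.

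- **(D1)** $\|P_t(x,\cdot)-m\|_{TV}\le C(1+|x|^2)e^{-ct}$ for all $x,t$. Also $\sup_t\mathbb E|X_t|^q<\infty$ under $\mathbb P_m$ and under each $\mathbb P_x$.
- **(D2)** The measure $m$ satisfies the $L^q$ Poincaré inequality for $1<q<\infty$.
- **(D3)** If $m(w)=0$, then $\|w\sqrt\rho\|^2_{L^{2d/(d-2)}(\mathrm{vol})}\le C\,m(|\nabla w|^2)$.
- **(D4)** The measure $P_1(x,\cdot)$ has a density in $L^2(m)$. In (A), the transition density is at most $Ct^{-d/2}$ for $t\le1$.

In (A), $\rho$ is smooth and positive, and these facts are classical.

In (B), we have $x\cdot\nabla V\ge c|x|^2-C$, which gives (D1) by the Lyapunov criterion [DMT]. Fact (D2) follows from the Gaussian case by Caffarelli's contraction theorem and bounded perturbation; see [BGL]. Fact (D3) follows from (D2), the Euclidean Sobolev inequality, and the identity
$$\int|\nabla(w\sqrt\rho)|^2dx=m\Big(|\nabla w|^2+w^2\big(\tfrac12\Delta V-\tfrac14|\nabla V|^2\big)\Big).$$
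For (D4), the symmetric heat kernel with respect to $m$ satisfies $\int p_1(x,\cdot)^2dm=p_2(x,x)<\infty$.

### 5.1 Interlacements

Let $G$ be the Green operator of $\frac12\Delta$ on $\mathbb R^d$, with kernel $g_0(z)=c_d|z|^{2-d}$. Let $e_D$ be the equilibrium measure of a closed ball $D$, so that $Ge_D=1$ on $D$. On $D$, the measure $\mathcal I_u$ is the total occupation measure of a Poisson family of Brownian paths with intensity $u\int \mathbb P_z\,e_D(dz)$.

For bounded $f\ge0$ supported in $D$, put $h_f(z)=\mathbb E_z\exp(-\int_0^\infty f(B_t)\,dt)$. The Markov property gives $1-h_f=G(fh_f)$. Hence
$$\mathbb Ee^{-\mathcal I_u(f)}=\exp\Big(-u\int fh_f\,dz\Big). \tag{12}$$
This formula shows that $\mathcal I_u$ is stationary and symmetric. It also shows that $\mathcal I_u$ has the law of $s^2(z\mapsto sz)_\#\mathcal I_1$, where $s=u^{-1/(d-2)}$.

Since $0\le h_f-h_{f+f'}\le Gf'$, the Laplace functional factorizes asymptotically as $f'$ is translated to infinity. So $\mathcal I_u$ is mixing, and in particular ergodic.

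Suppose that $|f|\le1_D$, where $D$ has radius $r\ge1$. By Kac's moment formula, the $n$th cumulant of $\mathcal I_1(f)$ has absolute value at most
$$e_D(D)\,n!\,(Cr^2)^n\le C_nr^{n(d+2)/2}\qquad(n\ge2).$$
Thus (3) holds with $\beta=(d-2)/2$. Under (1), Theorem 2 gives $\kappa(\mathcal I_1,|\cdot|)=\mathsf c(d,p)$.

For $y$ in an open coordinate cube, define
$$\xi^y=(S_y^{-1})_\#\mathcal I_{\rho(y)},\qquad n_y(L)=\frac{\mathbb EN_L(\xi^y)}{a(y)L^d},$$
where the cost is $|\cdot|_y^p$. The intensity of $\xi^y$ is $\rho(y)\det S_y=a(y)$. The measures $(\det S_y)^{-1}(S_y^{-1})_\#\mathcal I_1$ satisfy the hypotheses of Theorem 2 uniformly in $y$. That theorem and scaling give
$$\lim_{L\to\infty}n_y(L)=\kappa(\xi^y,|\cdot|_y)=\mathsf c(d,p)\,\rho(y)^{-p/(d-2)},\qquad \sup_Ln_y(L)\le C\rho(y)^{-p/(d-2)}. \tag{13}$$

### 5.2 The local limit

**Lemma 6.** *Under $\mathbb P_m$, the blow-up $\xi_T^y$ of $\mu_T$ at scale $\varepsilon$ converges in law to $\xi^y$.*

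*Proof.* After an affine change of coordinates, assume that $y=0$ and $S_0=\mathrm{Id}$, so that $a(0)=\rho(0)$. In this proof $|x|$ is the coordinate norm. The intensities of the blow-ups are locally bounded. So it suffices to prove convergence of the Laplace functionals for $0\le f\in C_c^\infty$.

Put $h=h_f$, $v=1-h=G(fh)$ and $I=\int fh$. The function $h$ is smooth, satisfies $\frac12\Delta h=fh$, and is bounded below by $\exp(-\sup Gf)>0$. Moreover,
$$|D^kv(z)|\le C(1+|z|)^{2-d-k}\qquad(k\le2),$$
and $\varepsilon^{2-d}v(x/\varepsilon)\to Ig_0(x)$ locally in $C^2$ away from $0$.

Choose a smooth cutoff $0\le\chi\le1$, supported in the open chart and equal to $1$ near $0$. Set
$$h_\varepsilon=1-\chi\,v(\cdot/\varepsilon),\qquad f_\varepsilon=\varepsilon^{-2}f(\cdot/\varepsilon),\qquad R_\varepsilon=T(\mathcal Lh_\varepsilon-f_\varepsilon h_\varepsilon).$$
Since $T=\varepsilon^{2-d}$, we have $\int_0^Tf_\varepsilon(X_t)\,dt=\xi^0_T(f)$.

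Near $0$, $R_\varepsilon=T(\mathcal L-\frac12\Delta)h_\varepsilon$, where $\Delta$ is the coordinate Laplacian. The second-order coefficients of $\mathcal L-\frac12\Delta$ are $O(|x|)$, and the first-order coefficients are bounded. It follows that $|R_\varepsilon(x)|\le C|x|^{1-d}$ on $\operatorname{supp}\chi$. By dominated convergence, $R_\varepsilon$ and $R_\varepsilon/h_\varepsilon$ converge in $L^1(m)$ to the function $R=-I\mathcal L(\chi g_0)$, defined off $0$.

Invariance gives $m(\mathcal Lh_\varepsilon)=0$. Therefore
$$m(R)=-\lim_{T\to\infty} T\,m(f_\varepsilon h_\varepsilon)=-\rho(0)I.$$

Let $\mathcal A_t=T^{-1}\int_0^t(R_\varepsilon/h_\varepsilon)(X_s)\,ds$. By stationarity and the ergodic theorem, $\mathcal A_T\to-\rho(0)I$ in probability. For the same reason, the first time $\zeta$ at which $|\mathcal A_t|=m(|R|)+1$ satisfies $\mathbb P(\zeta\le T)\to0$.

By Itô's formula,
$$\frac{h_\varepsilon(X_t)}{h_\varepsilon(X_0)}\exp\Big(-\int_0^tf_\varepsilon(X_s)\,ds-\mathcal A_t\Big)$$
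is a martingale of mean one. Stopped at $\zeta$, it is bounded uniformly in $T$. Also $h_\varepsilon(X_0)$ and $h_\varepsilon(X_T)$ tend to $1$ in probability. Evaluating at $T\wedge\zeta$ gives
$$\mathbb Ee^{-\xi_T^0(f)}\to e^{-\rho(0)I},$$
which is (12). ∎

### 5.3 Moments and concentration

**Lemma 7.** *Let $|f|\le1_A$, $r=\mathrm{vol}(A)^{1/d}<\infty$ and $T\ge1$. Under $\mathbb P_m$, and in (A) also under each $\mathbb P_x$,*
$$\|\mu_T(f)-m(f)\|_q\le C_q\Big(r\sqrt{m(A)/T}+r^2/T\Big).$$

*Proof.* We follow the usual derivation of Bernstein inequalities from the Feynman–Kac bound [Wu]. That bound does not require reversibility, and it states that for bounded $F$,
$$\log\mathbb E_m\exp\int_0^TF(X_t)\,dt\le T\sup_{m(u^2)=1}\Big\{m(Fu^2)-\tfrac12m(|\nabla u|^2)\Big\}.$$

Write $u=m(u)+w$ and $\mathcal E=m(|\nabla w|^2)$. By (D3) and Hölder's inequality, $m(w^21_A)\le Cr^2\mathcal E$. Also $m(w^2)\le C\mathcal E$ and $m(A)\le\min(1,Cr^d)\le Cr^2$. With $\bar f=f-m(f)$, we obtain
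$$|m(\bar fu^2)|\le2|m(fw)|+|m(\bar fw^2)|\le Cr\sqrt{m(A)\mathcal E}+Cr^2\mathcal E.$$
Hence, for $|t|\le cr^{-2}$,
$$\mathbb E_m\exp\Big(t\int_0^T\bar f(X_s)\,ds\Big)\le\exp\big(Ct^2r^2m(A)T\big).$$
Taking $t=\pm c/(r^2+r\sqrt{Tm(A)})$ proves the stationary bound.

In (A), the law of $X_1$ has bounded density, so the stationary estimate applies on $[1,T]$. On $[0,1]$, (D4) gives
$$\sup_x\mathbb E_x\int_0^11_A(X_t)\,dt\le\int_0^1\min(1,Cr^dt^{-d/2})\,dt\le Cr^2.$$
By Kac's formula, the $n$th moment of this occupation time is at most $n!(Cr^2)^n$. ∎

**Lemma 8.** *Let $F$ be a measurable functional on probability measures that is $1$-Lipschitz in total variation. Under $\mathbb P_m$ and under each $\mathbb P_x$, for $T\ge1$,*
$$\|F(\mu_T)-\mathbb E_mF(\mu_T)\|_q\le C_qT^{-1/2}.$$

*Proof.* We use a telescoping argument as in [DG]. Put $n=\lfloor T\rfloor$ and $h=T/n$. Let $\omega_i$ be the normalized occupation measure of $[(i-1)h,ih]$, so that $\mu_T=n^{-1}\sum_{i\le n}\omega_i$. For a measure $\nu$ of mass $k/n$, define
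$$F_k(\nu,x)=\mathbb E_xF\big(\nu+n^{-1}(\omega_1+\dots+\omega_{n-k})\big),\qquad\bar F_k(\nu)=\int F_k(\nu,x)\,dm(x).$$

Replace $\omega_1,\omega_2,\dots$ successively by $m$. The $i$th difference is bounded by $2/n$ and depends only on the path after time $(i-1)h$. The final term is deterministic. Summing (D1) over these times gives
$$|F_k(\nu,x)-\bar F_k(\nu)|\le C(1+|x|^2)/n.$$
By stationarity, $|\bar F_{k+1}(\nu+\omega/n)-\bar F_k(\nu)|\le2/n$ for any probability measure $\omega$.

The Doob martingale of $F(\mu_T)$ at time $kh$ is $F_k(n^{-1}\sum_{i\le k}\omega_i,X_{kh})$. By the bounds above, its increments are $O(1/n)$ in every $L^q$. So is the difference between its initial value and $\mathbb E_mF(\mu_T)$. Burkholder's inequality completes the proof. ∎

## 6. Proof of Theorem 1

In Lemmas 9 and 10 we assume that $\Theta<\infty$. By (1), we can choose $\sigma$ with
$$p/(d-2)<\sigma\le\bar p/2,\qquad\text{and also }\sigma<1\text{ in (B)}.$$
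Put $\gamma=\sigma(d-2)-p>0$, so that $T^{-\sigma}=\varepsilon^{p+\gamma}$.

**Lemma 9.** *For large $T$ and all $j\ge0$, under $\mathbb P_m$,*
$$\|\Gamma_j(\mu_T)\|_q\le C\varepsilon^p(\varepsilon/r_j)^\gamma,\qquad\|\mathcal C(A_j\mu_T,m)\|_q\le C\varepsilon^p(\varepsilon/r_j)^\gamma.$$
*The second bound also holds under each $\mathbb P_x$.*

*Proof.* Work first under $\mathbb P_m$, or under $\mathbb P_x$ in (A). Put
$$m_k=m(M_k),\qquad Y_k=\mu_T(M_k),\qquad w_k=1+\sup_{M_k}|x|^p.$$
In (B), indexing the cubes by $k\in\mathbb Z^d$, we have $m_k\le Ce^{-c|k|^2}$ and $\Lambda_k\le e^{C(1+|k|)}$. Thus
$$\sum_kw_k\Lambda_k^{2\bar p}m_k^\vartheta<\infty\qquad\text{for every }\vartheta>0. \tag{14}$$
In (A), all sums over $k$ are finite.

Call $k$ *heavy* if $Tm_k\ge1$, and *light* otherwise. Take $T$ so large that a fixed index $0$ is heavy and, in (A), all indices are heavy. For heavy $k$, Lemma 7 gives
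$$\|Y_k/m_k-1\|_q\le C(Tm_k)^{-1/2}. \tag{15}$$

For light $k$, we have $\|Y_k\|_1=m_k$ and $\|Y_k\|_{2q}\le C/T$. Put $\vartheta=\min\{1/(2q-1),1-\sigma\}$. Interpolation gives
$$\|Y_k\|_q\le CT^{-1}(Tm_k)^\vartheta\le CT^{-\sigma}m_k^\vartheta.$$
Consequently, the variable $B=\sum_{k\text{ light}}w_k(Y_k+m_k)$ satisfies $\|B\|_q\le CT^{-\sigma}$.

*The bound on $\Gamma_j$.* Write $r=r_j$. Light charts contribute at most $Cr^pB$. For heavy $k$, put $t=Tm_kr^{d-2}$.

If $t\ge1$, Lemma 7 gives $\|\delta_Q\|_{q\bar p}\le C\Lambda_kt^{-1/2}$ for each cell $Q\subset M_k$, since its children have $m$-mass at least $cm_kr^d/\Lambda_k$. We then use the second bound in Lemma 4(a). If $t<1$, we use the first bound together with $\|Y_k\|_q\le Cm_k$.

In both cases, the contribution of $M_k$ has $L^q$ norm at most $C\Lambda_k^{2\bar p}r^pm_kt^{-\sigma}$. Summing with (14),
$$\|\Gamma_j(\mu_T)\|_q\le Cr^p(Tr^{d-2})^{-\sigma}=C\varepsilon^p(\varepsilon/r)^\gamma.$$

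*Transport between charts.* For a probability density $f$ with respect to $m$,
$$\mathcal C(fm,m)\le C\int(1+|x|^p)\,|f-1|^{\bar p}\,dm.$$
This follows from (4) if $p\le1$, and from (5) and (D2) if $p>1$.

Let $H$ be the union of $M_0$ and the light charts. Set $f=\mu_T(H)/m(H)$ on $H$, and $f=Y_k/m_k$ on each remaining chart. On $H$ we have
$$f\le1/m_0,\qquad|f-1|^{\bar p}\le C\big(|Y_0-m_0|^{\bar p}+B\big).$$
The measures $A_0\mu_T$ and $fm$ agree off $H$. They have equal mass on $H$, and both are proportional to $m$ on $M_0$. So (4) gives $\mathcal C(A_0\mu_T,fm)\le CB$. Therefore
$$\mathcal C(A_0\mu_T,m)\le CB+C\sum_{k\text{ heavy}}w_km_k\,|Y_k/m_k-1|^{\bar p}.$$
By (14) and (15), the right side has $L^q$ norm at most $CT^{-\sigma}$. Together with (6), this proves the second bound.

*A point start in (B).* Let $\mu_T'=T^{-1}\int_1^{T+1}\delta_{X_t}\,dt$. By (D4) and the Cauchy–Schwarz inequality, the second bound holds for $\mu_T'$ under $\mathbb P_x$. By (4),
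$$\mathcal C(A_j\mu_T,A_j\mu_T')\le\frac CT\int_0^1\big(1+|X_t|^p+|X_{T+t}|^p\big)\,dt.$$
Its $L^q$ norm is at most $C/T\le CT^{-\sigma}$. ∎

**Lemma 10.** *If $i=i(T)$ satisfies $r_i/\varepsilon\to\infty$, then $\limsup_T\varepsilon^{-p}\,\mathbb E_mU_i(\mu_T)\le\Theta$.*

*Proof.* Fix $R\ge1$ and a sequence $T\to\infty$. Choose $j$ with $r_j/\varepsilon\in[R,2R)$. For large $T$, (6) and Lemma 9 give
$$(\varepsilon^{-p}\mathbb E_mU_i)^{1/\bar p}\le(\varepsilon^{-p}\mathbb E_mU_j)^{1/\bar p}+CR^{-\gamma/\bar p}. \tag{16}$$
Let $Q(y)\in\mathcal Q_j$ be the cell containing $y$. Then $\varepsilon^{-p}\mathbb E_mU_j=\int u_T\,dm$, where
$$u_T(y)=\frac{\mathbb E_m\,\mathcal C\big(\mu_T|_{Q(y)},(A_j\mu_T)|_{Q(y)}\big)}{\varepsilon^p\,m(Q(y))}\le CR^p.$$

Fix $y$ in an open chart. Every subsequence has a further subsequence along which $(Q(y)-y)/\varepsilon$ converges to a cube of some side $L\in[R,2R]$. The measure $\xi^y$ almost surely gives no mass to the boundary of this cube. By Lemma 6, the restricted blow-ups therefore converge in law for the weak topology.

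On these cubes, the rescaled distance converges uniformly to $|\cdot|_y$, and $a(y+\varepsilon\,\cdot)$ converges uniformly to $a(y)$. So the rescaled optimal costs converge in law. They are bounded in $L^2$ by Lemma 7, so their expectations converge as well. By stationarity of $\xi^y$, we get $u_T(y)\to n_y(L)$.

The reverse Fatou lemma now gives
$$\limsup_T\varepsilon^{-p}\mathbb E_mU_j\le\int\sup_{L\ge R}n_y(L)\,dm(y).$$
By (13) and dominated convergence, the right side tends to $\Theta$ as $R\to\infty$. Insert this in (16). ∎

**Completion of the proof.** It suffices to work under $\mathbb P_m$ or $\mathbb P_x$, since the almost sure statement can be integrated over $x$. Put
$$\alpha=\min\Big\{\frac1{4p},\frac1{2(d-2)}\Big\},\qquad\ell=\varepsilon T^\alpha.$$
For large $T$, choose $i$ with $r_i\in[\ell,2\ell)$. Define
$$\mathsf D_T=\varepsilon^{-p}D_\ell(\mu_T),\qquad\mathsf U_T=\varepsilon^{-p}U_i(\mu_T),\qquad\mathsf R_T=\varepsilon^{-p}\mathcal C(A_i\mu_T,m).$$
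Then
$$\mathsf D_T\le\varepsilon^{-p}\,\mathcal C(\mu_T,m)\le\big(\mathsf U_T^{1/\bar p}+\mathsf R_T^{1/\bar p}\big)^{\bar p}. \tag{17}$$

Lemmas 4(b) and 8 give
$$\|\mathsf D_T-\mathbb E_m\mathsf D_T\|_q+\|\mathsf U_T-\mathbb E_m\mathsf U_T\|_q\le CT^{\alpha p-1/2}\le CT^{-1/4}.$$
Lemmas 5 and 6, together with (13), give
$$\liminf_T\mathbb E_m\mathsf D_T\ge\Theta,$$
also when $\Theta=\infty$. If $\Theta<\infty$, Lemmas 10 and 9 give
$$\limsup_T\mathbb E_m\mathsf U_T\le\Theta,\qquad\|\mathsf R_T\|_q\le CT^{-\alpha\gamma}.$$
Since $q$ is arbitrary, (17) and Markov's inequality prove the $L^q$ convergence and the deviation bound.

By Borel–Cantelli, convergence holds almost surely along $T_n=n^{(d-2)/(2p)}$. When $\Theta=\infty$, only the lower bound in (17) is needed for this. Note that $\varepsilon(T_n)^p=n^{-1/2}$ and $T_{n+1}/T_n=1+O(1/n)$.

By (4),
$$\sup_{T_n\le T\le T_{n+1}}\mathcal C(\mu_T,\mu_{T_n})\le\frac Cn\int|x|^p\,d\mu_{T_n}+\frac C{T_n}\int_{T_n}^{T_{n+1}}|X_t|^p\,dt.$$
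By (D1), the right side is $O(1/n)$ in every $L^q$. Hence it is almost surely $o(n^{-1/2})$. The triangle inequality extends the convergence to all real $T\to\infty$. ∎

## 7. The range (1) is optimal

For stationary Brownian motion on the torus and $p\ge1$, the expected cost has order $T^{-p/2}$ when $d=3$, and order $(\log T/T)^{p/2}$ when $d=4$ [HMT, WWZ]. The next proposition covers the remaining exponents with $d\ge3$. Together, these results show that $T^{p/(d-2)}\mathbb E\,\mathcal C\to\infty$ outside (1).

**Proposition 11.** *For stationary Brownian motion on $\mathbb T^3$,*
$$\mathbb E\,\mathcal C(\mu_T,\mathrm{Leb})\asymp\begin{cases}T^{-1/2}\log T,&p=1/2,\\ T^{-1/2},&1/2<p<1.\end{cases}$$

In this normalization, [MT] conjectured $T^{-1/2}\sqrt{\log T}$ and $T^{-p/2}$, respectively.

*Proof.* Identify the torus with one coordinate cube, and choose $j$ with $Tr_j\in[1,2)$. Lemmas 4(a) and 7, together with (6), give
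$$\mathbb E\,\mathcal C\le CT^{-p}+CT^{-1/2}\sum_{n<j}r_n^{p-1/2}.$$

For the lower bound we use a multiscale test function, as is classical in matching problems. Fix a nonzero $\psi\in C_c^\infty((0,1)^3)$ of mean zero. Let $\psi_Q$ be its rescaling, with unchanged amplitude, to a dyadic cube $Q$ of side $r\ge1/T$. Fourier expansion and the Cauchy–Schwarz inequality give
$$\mathbb E\,\mu_T(\psi_Q)^2\ge\frac cT\sum_{k\ne0}\frac{|\widehat{\psi_Q}(k)|^2}{|k|^2}\ge\frac cT\,\frac{(\int\psi_Q^2)^2}{\int|\nabla\psi_Q|^2}\ge\frac{cr^5}T.$$
Lemma 7 gives $\|\mu_T(\psi_Q)\|_4\le Cr^{5/2}T^{-1/2}$. By Hölder's inequality, $\mathbb E|\mu_T(\psi_Q)|\ge cr^{5/2}T^{-1/2}$.

Set
$$\varphi=\sum_{n\le j}r_n^p\sum_{Q\in\mathcal Q_n}\operatorname{sign}(\mu_T(\psi_Q))\,\psi_Q.$$
Since $0<p<1$,
$$|\varphi(x)-\varphi(y)|\le C\sum_nr_n^p\min\big(1,\operatorname{dist}(x,y)/r_n\big)\le C\operatorname{dist}(x,y)^p.$$
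Also $\int\varphi=0$. Therefore
$$\mathbb E\,\mathcal C\ge c\,\mathbb E\mu_T(\varphi)\ge cT^{-1/2}\sum_{n\le j}r_n^{p-1/2},$$
which matches the upper bound. ∎

## References

- [BB] F. Barthe, C. Bordenave, *Combinatorial optimization over two random point sets*, Séminaire de Probabilités XLV (2013).
- [BGL] D. Bakry, I. Gentil, M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*, Springer, 2014.
- [DG] J. Dedecker, S. Gouëzel, *Subgaussian concentration inequalities for geometrically ergodic Markov chains*, Electron. Commun. Probab. 20 (2015).
- [DMT] D. Down, S. Meyn, R. Tweedie, *Exponential and uniform ergodicity of Markov processes*, Ann. Probab. 23 (1995).
- [DSS] S. Dereich, M. Scheutzow, R. Schottstedt, *Constructive quantization: approximation by empirical measures*, Ann. Inst. H. Poincaré Probab. Statist. 49 (2013).
- [GKT] M. Goldman, L. Koch, D. Trevisan, *Large-scale regularity theory for optimal p-transport maps and application to concentration in the matching problem*, arXiv:2611.25660.
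- [HGT] M. Huesmann, M. Goldman, D. Trevisan, *Asymptotics for random quadratic transportation costs*, arXiv:2409.08612.
- [HMT] M. Huesmann, F. Mattesini, D. Trevisan, *Wasserstein asymptotics for the empirical measure of fractional Brownian motion on a flat torus*, arXiv:2205.01025.
- [HS] M. Huesmann, K.-T. Sturm, *Optimal transport from Lebesgue to Poisson*, Ann. Probab. 41 (2013).
- [HW] M. Huesmann, A. Wachtel, *Asymptotic transportation cost of the optimal matching subject to different boundary conditions*, arXiv:2611.17066.
- [L] M. Ledoux, *On optimal matching of Gaussian samples*, Zap. Nauchn. Sem. POMI 457 (2017).
- [LT] G. Last, H. Thorisson, *Invariant transports of stationary random measures and mass-stationarity*, Ann. Probab. 37 (2009).
- [MT] M. Mariani, D. Trevisan, *Wasserstein asymptotics for Brownian motion on the flat torus and Brownian interlacements*, arXiv:2307.10325.
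- [SWWZ] R. Schilling, J. Wang, B. Wu, J.-X. Zhu, *Convergence rates for the p-Wasserstein distance of the empirical measures of an ergodic Markov process*, arXiv:2512.22935.
- [Sz] A.-S. Sznitman, *On scaling limits and Brownian interlacements*, arXiv:1209.4531.
- [TWZ] D. Trevisan, F.-Y. Wang, J.-X. Zhu, *Wasserstein asymptotics for empirical measures of diffusions on four dimensional closed manifolds*, arXiv:2410.21981.
- [V] C. Villani, *Optimal Transport: Old and New*, Springer, 2009.
- [W] F.-Y. Wang, *Wasserstein convergence rate for empirical measures on noncompact manifolds*, arXiv:2007.14667.
- [Wu] L. Wu, *A deviation inequality for non-reversible Markov processes*, Ann. Inst. H. Poincaré Probab. Statist. 36 (2000).
- [WWZ] F.-Y. Wang, B. Wu, J.-X. Zhu, *Sharp $L^q$-convergence rate in p-Wasserstein distance for empirical measures of diffusion processes*, arXiv:2408.09116.
- [WZ] F.-Y. Wang, J.-X. Zhu, *Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds*, arXiv:1906.03422.
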